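\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\td}{{\rm tr.deg}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\medskip\noindent{\bf Proof. }}

\title{Differentially algebraic entire functions and quasiminimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a transcendental entire function $f$ which satisfies an algebraic
differential equation and for which $(\C,+,\cdot,f)$ is quasiminimal. The
function is given by a finite formula in the exponential function, the error
function and the exponential integral. We prove for it a functional Schanuel
inequality and the existential closedness property, and deduce that the
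structure is excellent. No arithmetic conjecture is used.
\end{abstract}

\maketitle

A structure on $\C$ is {\em quasiminimal} if each of its definable subsets of
$\C$ is countable or has countable complement. Zilber conjectured that
$\C_{\exp}=(\C,+,\cdot,\exp)$ is quasiminimal, and Koiran asked the same
question about $\C_f=(\C,+,\cdot,f)$ for arbitrary entire functions $f$ of one
variable; see \cite{K3}. The conjecture is open. It is known for certain
reducts of $\C_{\exp}$ given by many-valued functions, namely blurred
exponentiation \cite{K2} and complex powers \cite{GK}.

For entire functions there are results in both directions. Wilkie \cite{W} and
Koiran \cite{Ko} showed that power series with extremely fast decreasing
rational coefficients realise Zilber's theory of a generic function \cite{Z1},
and Dmitrieva \cite{Dm} proved that these structures are quasiminimal. Such a
series behaves on large discs like its Taylor polynomials, and it satisfies no
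algebraic differential equation. On the other hand, Dembner \cite{De}
constructed an entire $f$ for which $\C_f$ is not quasiminimal, and Frank
\cite{F} defined the real line from a differentially algebraic entire function
of two variables.

This leaves the following problem. {\em Is $\C_f$ quasiminimal for at least one
transcendental entire solution $f$ of an algebraic differential equation?}
Zilber's conjecture predicts that it is, but as far as we know no example has
been established. In this paper we give one. Let
$$S(z)=\int_0^z\frac{e^t-1}{t}\,dt,\qquad E(z)=\int_0^z e^{t^2}\,dt,$$
$$G(z)=\frac{(e^z-1)+\sqrt2\,(e^{-z}-1)}{z},\qquad
P(z)=\cosh G(0)-\cosh G(z),$$
and put
\begin{equation}\label{f}
Q(z)=1+\frac{1-e^{P(z)}}{z},\qquad
f(z)=E(Q(z))+S(z)\exp\bigl(P(z)+e^{-P(z)^2}\bigr).
\end{equation}
All these functions are entire. They are obtained from $\C(z)$ by adjoining
finitely many exponentials and primitives, so they are Liouvillian in the sense
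of differential algebra and, in particular, differentially algebraic. From now
on $f$ denotes the function (\ref{f}). We prove:

\medskip

(1) {\em If $z_1,\dots,z_n$ are distinct nonconstant holomorphic germs, then
$$\td_\C\,\C(z_1,\dots,z_n,f(z_1),\dots,f(z_n))\ge n+1.$$
In particular $f$ is transcendental;}

(2) {\em In every free and normal $n$-dimensional variety
$V\subseteq\C^n\times\C^n$ the points of the form $(z,f(z))$ are Zariski dense;}

(3) {\em $\C_f$ is quasiminimal, also for $L_{\infty,\omega}$-formulas with
countably many parameters. In a suitable countable language it is a quasiminimal
pregeometry structure. Hence it is excellent and has $2^{2^{\aleph_0}}$
automorphisms.}

\medskip

The main step is (2). We first put the system of equations in a triangular form,
in which some of the arguments $z_j$ are independent variables and the others are
computed from them successively. Near infinity $f$ has two kinds of behaviour,
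selected by $\im G(z)$ modulo $2\pi$. In the first, $f(z)$ is extremely close to
$E(1+1/z)$. In the second, $f$ takes a very large range of values in an
extremely small disc. An equidistribution argument puts the independent arguments
in the second regime and the remaining large arguments in the first. The system
is then solved by a fixed point theorem.

Several of the tools come from earlier work. The proof of (1) is Ax's method
\cite{Ax}, applied to connection forms which are not closed, as in \cite{BCFN}.
Solving exponential equations near large periods is the idea of Brownawell and
Masser \cite{BM}. In deducing (3) we use Hrushovski's predimension \cite{H}, and
we avoid arithmetic by working over a countable closed subfield, following Bays
and Kirby \cite{BK}. For back-and-forth arguments over a countable core of an
analytic structure see also \cite{Z2}.

We do not settle Zilber's conjecture for $\exp$ itself, nor the question in
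\cite{F} whether some other differentially algebraic entire function of one
variable defines the real line.

\section{Functional transcendence}

Let $K$ be the field of germs of meromorphic functions of a variable $s$ at a
point $s_0$, with the derivation $D=d/ds$. By a {\bf germ} we mean a holomorphic
element of $K$. Algebraic relations between finitely many germs do not change
when $s_0$ is moved slightly, so we assume that the nonconstant germs under
discussion do not vanish at $s_0$.

Let $\Omega$ be the $K$-space of K\"ahler differentials of $K$ over $\C$, and
$\iota$ the contraction with $D$. Elements of $K$ are algebraically independent
over $\C$ if and only if their differentials are $K$-linearly independent. Call
$\psi\in\Omega$ {\bf horizontal} if $\iota\psi=0$ and $\iota\,d\psi=0$. For a
germ $u$ set
$$\omega(u)=du-e^{-u}d(e^u).$$
This form is closed and horizontal, depends $\Q$-linearly on $u$, and vanishes
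for constant $u$. Let $\W$ be the $\C$-span of all the $\omega(u)$.

\subsection{Fact (Ax \cite{Ax})}\label{ax}
(i) Horizontal forms which are linearly independent over $\C$ are linearly
independent over $K$.

(ii) If $u_1,\dots,u_c$ are $\Q$-linearly independent modulo $\C$, then
$\omega(u_1),\dots,\omega(u_c)$ are linearly independent over $\C$.

\medskip

Part (i) follows by applying the Lie derivative $\iota d+d\iota$ to a shortest
relation. Part (ii) is the main step in the proof of Ax's theorem.

For nonconstant germs $z$ and $x$ define
$$\sigma(z)=d(S(z))-\frac{e^z-1}{z}\,dz,\qquad
\varepsilon(x)=d(E(x))-e^{x^2}dx .$$
Note that $\varepsilon(-x)=-\varepsilon(x)$.

\subsection{Lemma}\label{forms}
Let $z_1,\dots,z_a$ be distinct nonconstant germs and $x_1,\dots,x_b$
nonconstant germs with distinct squares. Then the forms $\sigma(z_j)$,
$\varepsilon(x_l)$ are $K$-linearly independent modulo $K\W$.

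\pf To $z=z_j$ attach the triple $(u,r,Y)=(z,\,1/z,\,S(z)+\log z)$, and to
$x=x_l$ the triple $(x^2,\,1/(2x),\,E(x))$. Index the $a+b$ triples by $\alpha$
and put
$$\omega_\alpha=\omega(u_\alpha),\qquad
\eta_\alpha=dY_\alpha-e^{u_\alpha}r_\alpha\,du_\alpha+Y_\alpha\omega_\alpha .$$
Modulo $K\W$ the $\eta_\alpha$ are the forms in the statement. Since $r_\alpha$
is algebraic over $\C(u_\alpha)$ and
$d(e^{u_\alpha})=e^{u_\alpha}(du_\alpha-\omega_\alpha)$, we have
$$d\eta_\alpha=\eta_\alpha\wedge\omega_\alpha .$$
Also $\iota\eta_\alpha=0$, so $\eta_\alpha$ is horizontal.

Suppose the lemma fails. By \ref{ax}(i) there is a relation
$$\sum c_\alpha\eta_\alpha=\psi\in\W,\qquad c_\alpha\in\C^\times,$$
over a nonempty set of indices, which we take to be minimal. Applying $d$ gives
\begin{equation}\label{wedge}
\sum c_\alpha\,\eta_\alpha\wedge\omega_\alpha=0 .
\end{equation}
By \ref{ax}(i) this holds in the exterior square over $\C$ of the $\C$-span of
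the $\eta_\alpha$ and $\omega_\alpha$. Contracting with any linear functional
$\lambda$ on that span we get
$\sum c_\alpha\lambda(\omega_\alpha)\eta_\alpha\in\W$. By minimality
$\lambda(\omega_\alpha)$ does not depend on $\alpha$. Thus all the
$\omega_\alpha$ in the relation are equal to a single form $\omega$. By
\ref{ax}(ii), $\omega\ne0$ and $u_\alpha=u+a_\alpha$ for one germ $u$ and
constants $a_\alpha$. Among triples of the same kind the $a_\alpha$ are distinct.

Now (\ref{wedge}) says $\psi\wedge\omega=0$, so $\psi=c\,\omega$ with $c\in\C$. Set
$$y=e^{-u}\Bigl(\sum c_\alpha Y_\alpha-c\Bigr),\qquad
r=\sum c_\alpha e^{a_\alpha}r_\alpha .$$
The relation becomes $dy=(r-y)\,du$. Hence $y$ is algebraic over $\C(u)$ and
$y'+y=r$, where $'$ is $d/du$.

Taking a normalised trace, we may assume that $y$ lies in the field generated
over $\C(u)$ by the square roots $\sqrt{u+a_\alpha}$ from the triples of the
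second kind. The products of distinct such roots form a basis of this field over
$\C(u)$, and the line through each basis element is stable under $d/du$. So the
equation splits into components.

The component along $1$ is
$$p'+p=\sum\frac{c_\alpha e^{a_\alpha}}{u+a_\alpha},\qquad p\in\C(u),$$
summed over the triples of the first kind. The left side has no simple pole, so
the sum is empty. The component along $\sqrt v$, where $v=u+a_\alpha$ comes from
a triple of the second kind, is
$$p'+\frac{p}{2v}+p=\frac{c_\alpha e^{a_\alpha}}{2v},\qquad p\in\C(v).$$
A pole of $p$ of order $m\ge1$ gives a pole of order $m+1$ on the left; at $v=0$
this is because $m\ne 1/2$. So $p$ is a polynomial, and letting $v\to\infty$
shows that $p=0$. Then $c_\alpha=0$, a contradiction. \qed

\subsection{Proposition}\label{AS}
Let $z_1,\dots,z_a$ and $x_1,\dots,x_b$ be as in \ref{forms}, and let
$u_1,\dots,u_c$ be germs which are $\Q$-linearly independent modulo $\C$. If
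$a+b+c\ge1$, then the field $F$ generated over $\C$ by all the
$$z_j,\ f(z_j),\quad x_l,\ E(x_l),\quad u_m,\ e^{u_m}$$
has transcendence degree at least $a+b+c+1$.

\pf For a nonconstant germ $z$ and an entire function $g$ write
$\theta_g(z)=d(g(z))-g'(z)\,dz$. The map $g\mapsto\theta_g(z)$ is a derivation
which vanishes on polynomials, and
$$\theta_{\exp\circ g}(z)=e^{g(z)}\bigl(\theta_g(z)-\omega(g(z))\bigr),\qquad
\theta_{E\circ g}(z)=e^{g(z)^2}\theta_g(z)+\varepsilon(g(z)).$$
So $\theta_g(z)\in K\W$ when $g$ is one of $G$, $P$, $Q$ and
$\Phi=\exp(P+e^{-P^2})$. Therefore
$$\theta_f(z)\equiv\Phi(z)\,\sigma(z)+\varepsilon(Q(z))\pmod{K\W}.$$

Consider a $K$-linear relation between the $\theta_f(z_j)$, $\varepsilon(x_l)$
and $\omega(u_m)$. Apply \ref{forms} to the $z_j$ and to representatives, up to
sign, of the nonconstant germs $Q(z_j)$ and $x_l$. It shows first that the
coefficients of the $\theta_f(z_j)$ vanish, and then that those of the
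$\varepsilon(x_l)$ do. The remaining coefficients vanish by \ref{ax}.

We have found $a+b+c$ independent forms in the $K$-span of $dF$, all annihilated
by $\iota$. As $F$ contains a nonconstant germ, $\iota$ is not zero on this span.
Its dimension is therefore at least $a+b+c+1$. \qed

\medskip

The case $b=c=0$ is statement (1).

\section{Existential closedness}

We use coordinates $(z,w)=(z_1,\dots,z_n,w_1,\dots,w_n)$ on $\C^n\times\C^n$,
$n\ge1$, and apply $f$ to tuples coordinatewise.

\subsection{Definition}
Let $V\subseteq\C^n\times\C^n$ be an irreducible algebraic variety. It is
{\bf free} if $z_1,\dots,z_n$ are distinct nonconstant elements of $\C(V)$. It is
{\bf normal} if, in $\C(V)$,
$$\td_\C\,\C(z_j,w_j:\ j\in J)\ge|J|\quad\mbox{for all }J\subseteq\{1,\dots,n\}.$$

\medskip

In this section $V$ is free, normal and of dimension $n$.

\subsection{Lemma}\label{tri}
After renumbering the pairs $(z_j,w_j)$ there is $k$, $1\le k\le n$, such that
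$$t=(t_1,\dots,t_n)=(z_1,\dots,z_k,w_{k+1},\dots,w_n)$$
is a transcendence basis of $\C(V)$, and for $j>k$ the element $z_j$ is algebraic
over $\C(t_1,\dots,t_{j-1})$.

\pf Rado's theorem \cite{R} says that a finite family of subsets of a matroid has
an independent transversal if the union of any $m$ of them has rank at least $m$.
So there is a transcendence basis which contains one element of each pair
$\{z_j,w_j\}$. Choose it with as many $z$'s as possible, and let $J$ be the set
of $j$ for which $w_j$ is chosen.

Take partial derivatives with respect to this basis and consider the matrix
$(\partial z_j/\partial w_l)_{j,l\in J}$. If its principal minor on a nonempty
$J'\subseteq J$ were nonzero, we could replace $w_j$ by $z_j$ for all $j\in J'$.
So all principal minors vanish.

Draw an arrow $j\to l$ when $\partial z_j/\partial w_l\ne0$. If there were a
directed cycle (possibly a loop), a shortest one would have no further arrows
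between its vertices, and the corresponding principal minor would be nonzero.
Hence $J$ can be ordered so that $\partial z_j/\partial w_l=0$ for $l\ge j$,
which gives the required algebraicity. Finally $k\ge1$, as $z_1$ is not
constant. \qed

\medskip

We fix this numbering. Let $\mathcal P$ be the algebraically closed field of
convergent Puiseux series in $s$ at $s=\infty$. Finitely many of its elements can
be viewed as germs at a large $s_0$, so \ref{AS} applies to them. Put
$$f_\infty(z)=E(1+1/z).$$
If $z\in\mathcal P$ is bounded then $f(z)\in\mathcal P$, and if $z$ is unbounded
then $f_\infty(z)\in\mathcal P$.

\subsection{Lemma}\label{curve}
There is an embedding of $\C(V)$ in $\mathcal P$ over $\C$ under which
\begin{itemize}
\item[(i)] $z_j=s\exp(s^{-j})$ for $j\le k$;
\item[(ii)] for $j>k$, $w_j=f(z_j)$ if $z_j$ is bounded, and
$w_j=f_\infty(z_j)$ otherwise;
\item[(iii)] $w_j\ne f_\infty(z_j)$ for $j\le k$;
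\item[(iv)] if $\zeta_1,\dots,\zeta_m\in\{\pm z_1,\dots,\pm z_n\}$ have pairwise
nonconstant differences, then $e^{\zeta_1},\dots,e^{\zeta_m}$ are linearly
independent over $\C(V)$.
\end{itemize}

\pf Let $F_j$ be the algebraic closure of $\C(t_1,\dots,t_j)$ in $\C(V)$. For
$j=k,\dots,n$ we embed $F_j$ in such a way that $s,t_1,\dots,t_j$ are
algebraically independent. For $j=k$ use (i); independence follows from \ref{AS}
with $u_m=s^{-m}$, $1\le m\le k$.

Suppose $j>k$ and $F_{j-1}$ is embedded. By \ref{tri} the series
$z_{k+1},\dots,z_j$ are already defined, and by freeness they are distinct and
nonconstant. Define the series $t_j=w_j$ by (ii). Apply \ref{AS} to the bounded
ones among $z_{k+1},\dots,z_j$, to $x_l=1+1/z_l$ for the unbounded ones, and to
$u_1,\dots,u_k$. The $x_l$ are distinct and tend to $1$, so their squares are
distinct. We obtain a field of transcendence degree at least $j+1$ whose elements
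are algebraic over $\C(s,t_1,\dots,t_j)$. Thus $s,t_1,\dots,t_j$ are independent,
and the embedding extends to $F_j$.

At the end $s$ is transcendental over $\C(V)$, and the application of \ref{AS}
for $j=n$ accounts for the whole transcendence degree $n+1$ of $\C(V)(s)$. If
(iii) failed for some $j$, adding $x=1+1/z_j$ to that application would give
transcendence degree $n+2$ inside the same field. This proves (iii).

For (iv), choose among the $z_j$ a basis $v_1,\dots,v_c$ of their $\Q$-span
modulo $\C$. Together with $u_1,\dots,u_k$ it remains independent modulo $\C$,
because $s$ is transcendental over $\C(V)$. Adding the $v$'s to the $u$'s in
\ref{AS} shows that $e^{v_1},\dots,e^{v_c}$ are algebraically independent over
$\C(V)$. Up to nonzero constant factors, the $e^{\zeta_l}$ are distinct monomials
in these with rational exponents. \qed

\medskip

Replace $s$ by a power $s^N$, so that all the $z_j(s)$ and $w_j(s)$ are Laurent
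series. For large $|s|$ the point $(z(s),w(s))$ lies on $V$. Let
$U\supseteq\{1,\dots,k\}$ be the set of $j$ for which $z_j$ is unbounded.

\subsection{Lemma}\label{phase}
For every sufficiently large real $\tau$ there is $s_\tau\in\C$ with
$\tau-1\le|s_\tau|\le\tau+1$ such that the numbers $a_j=z_j(s_\tau)$ satisfy
\begin{itemize}
\item[(i)] $|\arg a_j|<\pi/4$ for $j\le k$;
\item[(ii)] $|\re G(a_j)|\ge e^{\sqrt\tau}$ for $j\in U$;
\item[(iii)] modulo $2\pi$, $\im G(a_j)$ is within $1/100$ of $\pi/3$ for
$j\le k$, and within $1/100$ of $0$ for the other $j\in U$.
\end{itemize}

\pf Fix $\vartheta$ with $|N\vartheta|<\pi/4$ such that the leading term of each
unbounded series among the $z_j$ and $z_j\pm z_l$ has nonzero real part at
$s=e^{\ii\vartheta}$. Let $\Delta_r$ be the disc of radius $r$ about
$\tau e^{\ii\vartheta}$. For large $\tau$, (i) holds throughout $\Delta_3$, and
the real part of each of these series has constant sign and modulus at least
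$c\tau$ there. Here and below $c$ stands for positive constants independent
of~$\tau$.

For $j\in U$ choose $\zeta_j=\pm z_j$ with $\re\zeta_j>0$ on $\Delta_3$. Then
$$G(z_j)=\kappa_j\,e^{\zeta_j}/\zeta_j+O(1)\quad\mbox{on }\Delta_3,$$
where $\kappa_j=1$ if $\zeta_j=z_j$ and $\kappa_j=-\sqrt2$ if $\zeta_j=-z_j$.

\medskip

Claim. Let $0\ne\nu\in\Z^U$ and $g_\nu(s)=\sum\nu_jG(z_j(s))$. Then
$|g_\nu'|\ge e^{c\tau}$ on $\Delta_2$ for large $\tau$.

\medskip

Call $j$ and $l$ equivalent if $\zeta_j-\zeta_l$ is bounded. Take a class $J$ on
which $\nu$ is not zero, and let $\zeta_J$ be one of the $\zeta_j$, $j\in J$. Then
$$\sum_{j\in J}\nu_j\kappa_j\,e^{\zeta_j}/\zeta_j=A_J\,e^{\zeta_J}$$
with a convergent Laurent series $A_J$. We show that $A_J\ne0$. Otherwise, by
\ref{curve}(iv), the sum vanishes separately over each maximal set of $j\in J$
for which $\zeta_j=\zeta+b_j$ with a common $\zeta$ and constants $b_j$. That is,
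$$\sum\nu_j\kappa_j\,e^{b_j}/(\zeta+b_j)=0 .$$
Since $\zeta$ is nonconstant, $\sum_{b_j=b}\nu_j\kappa_j=0$ for every $b$. The
$z_j$ are distinct, so this last sum has at most two terms, and if there are two
then their $\kappa$'s are $1$ and $-\sqrt2$. Hence $\nu$ vanishes on $J$, a
contradiction.

By Cauchy's estimate,
$$g_\nu'=\sum_J(A_J'+A_J\zeta_J')\,e^{\zeta_J}+O(1)\quad\mbox{on }\Delta_2,$$
the sum being over the classes on which $\nu$ is not zero. Each coefficient
$A_J'+A_J\zeta_J'$ is a nonzero Laurent series, because its second summand has
higher degree than its first. By the choice of $\vartheta$, one of the
$\re\zeta_J$ exceeds the others, and exceeds $0$, by at least $c\tau$. This
proves the claim.

\medskip

Let $\chi$ be a fixed smooth probability density with support in the unit disc,
translated to $\Delta_1$. If $g$ is holomorphic on $\Delta_2$ and $g'$ has no
zeros, then $\partial_s e^{\ii\,\im g}=\frac12g'e^{\ii\,\im g}$. Integration by
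parts, with Cauchy's estimate for $1/g'$, gives
$$\int\chi\,e^{\ii\,\im g}=-\int\partial_s(2\chi/g')\,e^{\ii\,\im g}
=O\bigl(\sup\nolimits_{\Delta_2}|g'|^{-1}\bigr).$$
Choose $s$ at random with density $\chi$ and let $\tau\to\infty$. Taking
$g=g_\nu$, we see from Weyl's criterion that $(\im G(z_j))_{j\in U}$ becomes
uniformly distributed in $(\R/2\pi\Z)^U$. So the probability of (iii) has a
positive limit.

Next take $g=\ii\lambda e^{-\sqrt\tau}G(z_j)$ with real $\lambda\ne0$. We find
that the characteristic function of $e^{-\sqrt\tau}\re G(z_j)$ tends to $0$ at
every $\lambda\ne0$. By dominated convergence and Fourier inversion, the
probability that this variable lies in $[-1,1]$ tends to $0$. So the probability
of (ii) tends to $1$, and $s_\tau$ exists. \qed

\subsection{Theorem}\label{EC}
Every nonempty Zariski open subset $V_0$ of $V$ contains a point $(z,f(z))$.

\pf Let $\tau$ be large and $s_\tau$, $a_j$ as in \ref{phase}. The letter $C$
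denotes constants independent of $\tau$, which may change from line to line. Put
$$\rho=\exp\bigl(-\tfrac12e^{\sqrt\tau}\bigr),$$
so that $\rho^{1/2}\exp(\tau^C)\to0$ for every $C$.

\medskip

Step 1. The function near the points $a_j$.

For $j\in U$ let $B_j$ be the disc of radius $\rho^{1/2}$ about $a_j$, and
$P_j=P(a_j)$. Since $|a_j|\le\tau^C$, the functions $S$, $G'$ and $G''$ are
bounded by $\exp(\tau^C)$ on $B_j$. Hence $G=G(a_j)+o(1)$ and $G'=G'(a_j)+o(1)$
there. By \ref{phase}(ii),
$$P=-\tfrac12e^{\pm G}(1+o(1))=P_j(1+o(1))\ \mbox{ on }B_j,\qquad
|P_j|\ge\tfrac13\rho^{-2},$$
where $\pm$ is the sign of $\re G(a_j)$. By \ref{phase}(iii), on $B_j$ the
argument of $-P$ is within $1/50$ of $\pm\pi/3$ if $j\le k$, and within $1/50$ of
$0$ if $j>k$. In both cases $\re P\le-|P|/3$, so
\begin{equation}\label{e1}
E(Q(z))=f_\infty(z)+O(\rho)\quad\mbox{on }B_j,\ \ j\in U.
\end{equation}
If $j>k$ then also $|e^{-P^2}|\le1$, and therefore
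\begin{equation}\label{e2}
f(z)=f_\infty(z)+O(\rho)\quad\mbox{on }B_j,\ \ j\in U,\ j>k.
\end{equation}
If $j\le k$ then instead
\begin{equation}\label{e3}
\re(-P_j^2)\ge|P_j|^2/3 .
\end{equation}

\medskip

Step 2. The equations with $j>k$.

There is a nonzero polynomial $R$ such that $t:V\to\C^n$ is a finite unramified
covering over $\{R\ne0\}$, and the preimage of this set lies in $V_0$. All
coordinate functions on $V$ are then integral over $\C[t,1/R]$. As $R(t(s))$ is a
nonzero Laurent series, $|R|$ is bounded below by a negative power of $\tau$ on a
polydisc of radius $\tau^{-C}$ about $t(s_\tau)$. Over this polydisc the covering
has a holomorphic section $(Z(t),W(t))$ through $(z(s_\tau),w(s_\tau))$. By
integrality the section is bounded by a power of $\tau$. By Cauchy's estimate so
are its first derivatives, on the polydisc of half the radius. By \ref{tri}, for
$j>k$ the function $Z_j$ depends only on $t_1,\dots,t_{j-1}$.

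For $\xi\in\C^k$ with all $|\xi_j|\le\rho$ define successively
$$t^\xi_j=a_j+\xi_j\ \ (j\le k),\qquad
t^\xi_j=f\bigl(Z_j(t^\xi_1,\dots,t^\xi_{j-1})\bigr)\ \ (j>k).$$
We check by induction that $t^\xi_j=t_j(s_\tau)+O(\tau^C\rho)$, which also shows
that the definition makes sense. For $j>k$ the induction hypothesis gives
$Z_j=a_j+O(\tau^C\rho)$. If $j\notin U$, use \ref{curve}(ii) and the boundedness
of $f'$ on bounded sets. If $j\in U$, then $Z_j\in B_j$, and we use
\ref{curve}(ii), (\ref{e2}) and the boundedness of $f_\infty'$ near infinity.

The point $(Z(t^\xi),W(t^\xi))$ lies in $V_0$, depends holomorphically on $\xi$,
and satisfies $w_j=f(z_j)$ for $j>k$. It remains to solve
\begin{equation}\label{rest}
f(a_j+\xi_j)=W_j(t^\xi),\qquad j=1,\dots,k.
\end{equation}

\medskip

Step 3. The equations with $j\le k$.

By (\ref{e1}) and Step 2,
$$W_j(t^\xi)-E(Q(a_j+\xi_j))=\bigl(w_j-f_\infty(z_j)\bigr)(s_\tau)+O(\tau^C\rho).$$
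The Laurent series $w_j-f_\infty(z_j)$ is not zero, by \ref{curve}(iii). Also
$S(z)\sim e^z/z$ in the sector $|\arg z|\le\pi/3$. So there is a holomorphic branch
$$\ell_j(\xi)=\log\frac{W_j(t^\xi)-E(Q(a_j+\xi_j))}{S(a_j+\xi_j)},
\qquad|\ell_j(\xi)|\le\tau^C.$$
Put $p_j(\xi_j)=-P(a_j+\xi_j)^2$. By (\ref{f}), the system (\ref{rest}) holds as
soon as
\begin{equation}\label{per}
e^{p_j(\xi_j)}=2\pi\ii m_j+\ell_j(\xi)-P(a_j+\xi_j),\qquad j=1,\dots,k,
\end{equation}
for some integers $m_j$.

We have $p_j'=2P\,G'\sinh G$, and $G'(a_j)\sim e^{a_j}/a_j\to\infty$. By Step 1,
$p_j'=p_j'(0)(1+o(1))$ for $|\xi_j|\le\rho$, and $\rho\,|p_j'(0)|\to\infty$.
Hence $p_j$ is injective on this disc, and its image contains the disc of radius
$10$ about $p_j(0)$.

Let $m_j=\lceil|e^{p_j(0)}|\rceil$ and choose a logarithm $L_j$ of $2\pi\ii m_j$
with $|L_j-p_j(0)|\le5$. For $v$ in the closed unit polydisc of $\C^k$ set
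$\xi_j=p_j^{-1}(L_j+v_j)$ and, with the principal logarithm,
$$T_j(v)=\log\Bigl(1+\frac{\ell_j(\xi)-P(a_j+\xi_j)}{2\pi\ii m_j}\Bigr).$$
The numerator is $O(|P_j|)$, while $m_j\ge\exp(|P_j|^2/3)$ by (\ref{e3}). So for
large $\tau$ the map $T=(T_1,\dots,T_k)$ is a continuous map of the polydisc into
itself. By Brouwer's theorem it has a fixed point, and at a fixed point
(\ref{per}) holds. \qed

\section{Model theory of $\C_f$}

\subsection{Definition}
Let $H$ be a subfield of $\C$ with $f(H)\subseteq H$. The {\bf predimension} over
$H$ of a finite set $X\subseteq\C$ is
$$\delta_H(X)=\td\bigl(H(X,f(X))/H\bigr)-|X\setminus H| .$$
We call $H$ a {\bf core} if it is countable and algebraically closed, and
$\delta_H(X)\ge1$ for every finite $X\not\subseteq H$.

A finite set $A\subseteq\C\setminus H$ is {\bf self-sufficient} over a core $H$
if $\delta_H(B)\ge\delta_H(A)$ for all finite $B\supseteq A$.

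\medskip

The function $\delta_H$ is submodular. If $H\subseteq H_1$ are subfields closed
under $f$, then
\begin{equation}\label{sub}
\delta_H(B)\ge\delta_H(B\cap H_1)+\delta_{H_1}(B).
\end{equation}
Over a core $H$ the empty set is self-sufficient, and every finite subset of
$\C\setminus H$ is contained in a self-sufficient set.

\subsection{Lemma}\label{core}
Every countable subset of $\C$ is contained in a core.

\pf For each algebraic set $V\subseteq\C^n\times\C^n$ write the analytic set
$\{z:(z,f(z))\in V\}$ as a countable union of connected complex submanifolds, its
strata. Let $c(V)$ be the countable set of values taken by those coordinate
functions which are constant on a stratum. By a chain of length $\omega$ we find
a countable algebraically closed field $H$, closed under $f$, which contains the
given set and contains $c(V)$ for every $V$ defined over $H$.

Let $x=(x_1,\dots,x_n)$, $n\ge1$, have distinct entries outside $H$, and let $V$
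be the locus of $(x,f(x))$ over $H$. On a stratum through $x$ no coordinate is
constant and no two coordinates agree identically. So the stratum contains a germ
of a curve with distinct nonconstant coordinates. By \ref{AS}, $\dim V\ge n+1$,
that is, $\delta_H(\{x_1,\dots,x_n\})\ge1$. \qed

\medskip

Let $h:H\to H'$ be a field isomorphism between cores which commutes with $f$.
Denote by $\I_h$ the set of field isomorphisms
$$\varphi:H(A,f(A))\to H'(A',f(A'))$$
extending $h$, where $A$ and $A'$ are self-sufficient over $H$ and $H'$,
$\varphi(A)=A'$, and $\varphi(f(a))=f(\varphi(a))$ for $a\in A$. The restriction
of $\varphi$ to $H\cup A$ is a partial isomorphism for the graphs of $+$, $\cdot$
and $f$.

\subsection{Proposition}\label{bf}
For $\varphi\in\I_h$ as above and $c\in\C$, there is an extension of $\varphi$ in
$\I_h$, associated with a set $B\supseteq A$, such that $c\in H\cup B$. By
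symmetry, $\I_h$ is a back-and-forth system.

\pf We may assume $c\notin H\cup A$. Write $\delta=\delta_H$ and
$\delta'=\delta_{H'}$. Extend $\varphi$ to an isomorphism $F\to F'$ between the
algebraic closures of its domain and range.

\medskip

Case 1: $\delta(B)>\delta(A)$ for all finite $B\supseteq A\cup\{c\}$.

Then $c$ and $f(c)$ are algebraically independent over $F$, and $A\cup\{c\}$ is
self-sufficient. By \ref{core} choose a core $H_1\supseteq H'\cup A'$, and take
$c'\notin H_1$. By (\ref{sub}), every finite $B'\supseteq A'\cup\{c'\}$ satisfies
$$\delta'(B')\ge\delta'(B'\cap H_1)+1\ge\delta'(A')+1 .$$
So $c'$ has the same two properties over $A'$, and we send $(c,f(c))$ to
$(c',f(c'))$.

\medskip

Case 2: $\delta(B)=\delta(A)$ for some finite $B\supseteq A\cup\{c\}$, which we
take disjoint from $H$.

Every set between $A$ and $B$ of predimension $\delta(A)$ is self-sufficient.
Proceeding along a maximal chain of such sets, it is enough to extend $\varphi$
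to $B=A\cup X$, where $X=\{x_1,\dots,x_n\}$ is disjoint from $H\cup A$,
$\delta(B)=\delta(A)$, and
\begin{equation}\label{min}
\delta(A\cup Y)>\delta(A)\quad\mbox{for }\ \emptyset\ne Y\subsetneq X .
\end{equation}
Let $V$ be the locus of $(x,f(x))$ over $F$. It has dimension $n$. Put
$V'=\varphi(V)$.

It suffices to find $x'$ with distinct entries outside $H'\cup A'$ such that
$(x',f(x'))\in V'$. Indeed, self-sufficiency of $A'$ then forces this point to
have transcendence degree $n$ over $F'$. So it is generic in $V'$, and adjoining
its entries $x'_j$ to $A'$ preserves the predimension, hence self-sufficiency.

If some $x_j$ lies in $F$, then $n=1$ by (\ref{min}), $V=\{x_1\}\times\C$, and we
take $x_1'=\varphi(x_1)$. Otherwise $V$ and $V'$ are free. They are normal
because $A$ is self-sufficient. We remove three proper Zariski closed subsets
from $V'$.
\begin{itemize}
\item[(a)] The points at which two $z$-coordinates agree or one of them lies
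in $A'$.
\item[(b)] The Zariski closure of the set of $H'$-rational points. If this were
all of $V'$, then $V'$ would be defined over $H'$ and $V$ over $H$. This would
give $\delta(X)\le0$, whereas $H$ is a core.
\item[(c)] For $\emptyset\ne J\subsetneq\{1,\dots,n\}$, the generic fibre of the
projection of $V'$ to the coordinates $(z_j,w_j)_{j\in J}$ has dimension less
than $n-|J|$, by (\ref{min}). We remove a proper closed set containing all fibres
of dimension at least $n-|J|$, for all such $J$.
\end{itemize}
By \ref{EC} what is left contains a point $(x',f(x'))$. Let
$J=\{j:x_j'\in H'\}$. By (b), $J\ne\{1,\dots,n\}$. If $J\ne\emptyset$, the fibre
in (c) through our point is defined over $F'$ and has dimension less than
$n-|J|$. Then $Y'=\{x_j':j\notin J\}$ satisfies
$\delta'(A'\cup Y')<\delta'(A')$, which is impossible. So $J=\emptyset$ and $x'$
is as required. \qed

\subsection{Theorem}\label{QM}
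Every subset of $\C$ which is defined in $\C_f$ by an $L_{\infty,\omega}$-formula
with countably many parameters is countable or has countable complement. In
particular $\C_f$ is quasiminimal.

\pf Let $H$ be a core containing the parameters. For $c\notin H$ we have
$\delta_H(\{c\})=1$, so $\{c\}$ is self-sufficient and $c$, $f(c)$ are
algebraically independent over $H$. Thus for any $c,c'\notin H$ some member of
$\I_{\rm id}$ sends $c$ to $c'$. By \ref{bf} and Karp's back-and-forth criterion,
$c$ and $c'$ satisfy the same $L_{\infty,\omega}$-formulas over $H$. So the
defined set either is contained in $H$ or contains $\C\setminus H$. \qed

\medskip

Now fix a core $H_0$ and write $\delta=\delta_{H_0}$. For finite $X$ set
$$d(X)=\min\{\delta(Y):\ Y\supseteq X\mbox{ finite}\},\qquad
\cl(X)=\{y:\ d(X\cup\{y\})=d(X)\},$$
and extend $\cl$ to infinite sets by finite character. Since $\delta$ is
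submodular, nonnegative and at most $1$ on singletons, $\cl$ is a pregeometry
with dimension function $d$, as in \cite{H}.

\subsection{Lemma}\label{closed}
(i) The closure of a finite set is countable.

(ii) A countable closed set $H$ is a core, and for finite $X$
$$d(X/H)=\min\{\delta_H(B):\ B\supseteq X\mbox{ finite}\}.$$

\pf (i) Let $H_1\supseteq H_0\cup X$ be a core and $y\notin H_1$. By
(\ref{sub}), $\delta(Y)\ge d(X)+1$ for all $Y\supseteq X\cup\{y\}$. So
$\cl(X)\subseteq H_1$.

(ii) If $y$ is algebraic over $H_0(A,f(A))$, then
$\delta(Y\cup\{y\})\le\delta(Y)$ for all $Y\supseteq A$, so $y\in\cl(A)$. Hence
$H$ is an algebraically closed field closed under $f$.

The finite $A\subseteq H$ with $\delta(A)=d(A)$ are cofinal in $H$. For such $A$
and $B\supseteq X\cup A$, (\ref{sub}) gives $\delta(B)-d(A)\ge\delta_H(B)$.
Conversely, for given $B$ and large such $A$ we have
$\delta(B\cup A)-d(A)=\delta_H(B)$. This proves the formula. It gives
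$\delta_H(X)\ge d(X/H)\ge1$ for $X\not\subseteq H$. \qed

\medskip

By \ref{bf}, the $L_{\infty,\omega}$-type over $H_0$ of an enumerated
self-sufficient set $A$ is determined by the locus of $(A,f(A))$ over $H_0$. So
finite tuples realise only countably many $L_{\infty,\omega}$-types over $H_0$.
Let $L^*$ be the countable language with a predicate for each of them.

\subsection{Theorem}\label{exc}
In the language $L^*$, $(\C_f,\cl)$ is a quasiminimal pregeometry structure in
the sense of \cite{BHHKK}.

\pf The dimension $d$ of a tuple depends only on its quantifier-free $L^*$-type,
which is axiom (QM1). Closures of finite sets are countable by \ref{closed}, and
so $\C$ has infinite dimension. This gives (QM3) and (QM2).

Let $h:H\to H'$ be an $L^*$-isomorphism between countable closed sets. It is an
isomorphism of cores over $H_0$, and by \ref{bf} the partial maps given by $\I_h$
preserve $L^*$. As in \ref{QM}, any $c\notin H$ is sent to any $c'\notin H'$ by a
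member of $\I_h$. This is uniqueness of the generic type, (QM4).

The last axiom (QM5) is $\omega$-homogeneity over the empty set and over
countable closed sets. Over the empty set it holds by the definition of $L^*$.
Suppose now that $h$, extended by $Y\mapsto Y'$, preserves $L^*$, where $Y$ is a
finite tuple outside $H$. By \ref{bf} it suffices to extend this map to a member
of $\I_h$.

Let $m=d(Y/H)=d(Y'/H')$. By \ref{closed} choose $B\supseteq Y$, disjoint from
$H$, with $\delta_H(B)=m$. Then $B$ is self-sufficient over $H$ and
$B\subseteq\cl(H\cup Y)$. Take a finite $A\subseteq H$ such that
$B\subseteq\cl(A\cup Y)$, $d(Y/A)=m$, and the locus $V$ of $(B,f(B))$ over $H$ is
defined over $H_0(A)$. Put $A'=h(A)$ and choose $B'$ so that $(A',Y',B')$ has the
same type as $(A,Y,B)$.

Since $d(Y'/A')=d(Y'/H')$, we have $\cl(A'\cup Y')\cap H'=\cl(A')$. The set $B'$
lies in $\cl(A'\cup Y')$ and is disjoint from $\cl(A')$, so it is disjoint from
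$H'$. Moreover $(B',f(B'))\in h(V)$, and thus
$$m=d(Y'/H')\le\delta_{H'}(B')\le\dim V-|B|=m .$$
So $(B',f(B'))$ is generic in $h(V)$ over $H'$, and $B'$ is self-sufficient. This
gives the required member of $\I_h$. \qed

\subsection{Corollary}
The quasiminimal class generated by $\C_f$ in the language $L^*$ is excellent and
is categorical in every uncountable cardinal. The structure $\C_f$ has
$2^{2^{\aleph_0}}$ automorphisms.

\pf By the main theorem of \cite{BHHKK}, the class generated by a quasiminimal
pregeometry structure is excellent. In such a class every bijection between bases
of two members extends to an isomorphism \cite{K1}, and the class is uncountably
categorical. A basis of $\C_f$ has the cardinality of the continuum, and each of
its permutations extends to an automorphism. \qed

\section{An example}

\subsection{An iterated equation}
The equation $f(f(z))+f(f(z^2))=1$ corresponds to the variety
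$$z_3=z_1^2,\qquad w_1=z_2,\qquad z_4=w_3,\qquad w_2+w_4=1$$
in $\C^4\times\C^4$. It is free and normal, and it does not project dominantly to
the $z$-coordinates. A basis as in \ref{tri} is $(z_1,z_2,w_3,w_4)$. On the curve
of \ref{curve} the coordinate $z_3$ is unbounded, while $z_4=f_\infty(z_3)$ is
bounded. The solutions given by \ref{EC} thus have $z$ and $f(z)$ large, and
$f(z^2)$ close to $E(1)$.

\subsection{Remark}
The example also shows why the argument does not apply to $\exp$. In Step 2 of
\ref{EC} we need the values of $f$ at the dependent arguments to be of polynomial
size and to vary slowly, whatever algebraic relations tie these arguments to the
independent ones. For (\ref{f}) this is arranged by \ref{phase}. For $\exp$ even
the bound on size would impose conditions on the real parts of the $z_j$, and a
given variety need not allow them.

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, {\em On Schanuel's conjectures}, Ann. of Math. 93 (1971),
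252--268.

\bibitem{BHHKK} M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a and J.~Kirby,
{\em Quasiminimal structures and excellence}, Bull. London Math. Soc. 46 (2014),
155--163.

\bibitem{BK} M.~Bays and J.~Kirby, {\em Pseudo-exponential maps, variants, and
quasiminimality}, Algebra Number Theory 12 (2018), 493--549.

\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo,
{\em A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BM} W.~D.~Brownawell and D.~W.~Masser, {\em Zero estimates with moving
targets}, J. London Math. Soc. 95 (2017), 441--454.

\bibitem{De} S.~Dembner, {\em An entire function that violates quasiminimality},
arXiv:2610.08071.

\bibitem{Dm} A.~Dmitrieva, {\em Generic functions and quasiminimality},
preprint, 2025.

\bibitem{F} M.~Frank, {\em Defining the real line by the zeros of a
differentially algebraic entire function}, arXiv:2612.47252.

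\bibitem{GK} F.~Gallinaro and J.~Kirby, {\em Quasiminimality of complex powers},
Forum Math. Sigma 12 (2024).

\bibitem{H} E.~Hrushovski, {\em A new strongly minimal set}, Ann. Pure Appl.
Logic 62 (1993), 147--166.

\bibitem{K1} J.~Kirby, {\em On quasiminimal excellent classes}, J. Symbolic Logic
75 (2010), 551--564.

\bibitem{K2} J.~Kirby, {\em Blurred complex exponentiation}, Selecta Math. 25
(2019).

\bibitem{K3} J.~Kirby, {\em Around Zilber's quasiminimality conjecture},
arXiv:2306.05811.

\bibitem{Ko} P.~Koiran, {\em The theory of Liouville functions}, J. Symbolic
Logic 68 (2003), 353--365.

\bibitem{R} R.~Rado, {\em A theorem on independence relations}, Quart. J. Math.
13 (1942), 83--89.

\bibitem{W} A.~J.~Wilkie, {\em Liouville functions}, in: Logic Colloquium 2000,
Lecture Notes in Logic 19, 2005.

\bibitem{Z1} B.~Zilber, {\em A theory of a generic function with derivations},
in: Logic and Algebra, Contemp. Math. 302, 2002.

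\bibitem{Z2} B.~Zilber, {\em Analytic Zariski structures and non-elementary
categoricity}, arXiv preprint, 2016.

\end{thebibliography}

\end{document}
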